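\documentclass[journal,10pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\def\tv{d_{\mathrm{TV}}}
\def\dc{d_{\mathrm{c}}}
\def\E{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\comps{\cN_{q,n}}
\def\chan{\Sigma_{n,U}}
\def\ve{\mathbf{e}}
\def\vg{\mathbf{g}}
\def\vs{\mathbf{s}}
\def\vt{\mathbf{t}}
\def\vu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\vw{\mathbf{w}}
\def\vx{\mathbf{x}}
\def\vy{\mathbf{y}}
\def\vA{\mathbf{A}}
\def\vB{\mathbf{B}}
\def\vS{\mathbf{S}}
\def\vT{\mathbf{T}}
\def\vW{\mathbf{W}}
\def\vZ{\mathbf{Z}}

\begin{document}

\title{A Short Proof of the Identification Theorem for Noisy Permutation Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider identification over the channel that shuffles $n$ symbols from a
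$q$-ary alphabet and corrupts each of them through a transition matrix $U$ of
rank $r$. Sarkar and Dey proved an achievability result for this channel and,
for strictly positive $U$, a strong converse. Their converse rests on channel
resolvability, multinomial peak and tail estimates, and a two-stage
quantization algorithm. We give a short, self-contained proof of their theorem
that needs none of these. One likelihood ratio shows that the acceptance
probability of any decoder varies slowly with the input composition. The
converse then follows by rounding these probabilities on a grid and applying
the pigeonhole principle to the decoders. The simpler proof also gives more.
We show that $2^{\epsilon_n n^{(r-1)/2}}$ messages can be identified whenever
$\epsilon_n\to0$, and that for strictly positive $U$ a strong converse holds at
$2^{c_n n^{(r-1)/2}}$ messages whenever $c_n\to\infty$. This removes all
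logarithmic factors from the earlier bounds and settles the rank-deficient
case, which Sarkar and Dey left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the identification problem of JaJa~\cite{jaja} and Ahlswede and
Dueck~\cite{AD}, the receiver has one message in mind and only has to decide
whether that message was sent. It can err by rejecting the message that was
sent (Type-I error) or by accepting one that was not (Type-II error). With a
stochastic encoder, a discrete memoryless channel (DMC) supports a number of
messages that is doubly exponential in the block length~\cite{AD}. The strong
converse is due to Han and Verd\'u~\cite{HV92,HV93}. Their method, channel
resolvability, replaces each encoding distribution by one whose masses are
multiples of $1/M$ (an $M$-type) and counts the $M$-types.

A noisy permutation channel puts the $n$ transmitted symbols in uniformly
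random order and sends each through a DMC with a $q\times q$ transition matrix
$U$. Let $r$ be the rank of $U$. For strictly positive $U$,
Makur~\cite{makur} and Tang and Polyanskiy~\cite{TP} showed that the number of
reliably transmissible messages is $n^{(r-1)/2+o(1)}$. Feng \emph{et
al.}~\cite{feng} determined this number up to a constant factor at each fixed
error probability.

Sarkar and Dey studied identification over the noiseless permutation channel
in~\cite{SD0} and over the noisy one in~\cite{SD}. The main theorem
of~\cite{SD}, restated as Theorem~\ref{thm:SD} below, says that $L$ messages
can be identified if $\log L=o((n/\log n)^{(r-1)/2})$. For strictly positive
$U$, it also gives a strong converse when $\log L$ outgrows
$n^{(q-1)/2}(\log n)^{1+(q-1)(q-2)/2}$. To our knowledge, theirs is the only
earlier proof. It bounds the peak and the tails of multinomial distributions
using Stirling's formula. It then constructs $M$-type approximations in two
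stages, the second of which carries residual mass along a Gray-like ordering
of cubic cells.

In this paper, we prove the theorem by a more direct argument, and without the
logarithmic factors. The main change is to \emph{count decoders instead of
encoders}. A decoder determines a function of the input composition, namely
its probability of accepting. Over a cube of side a small multiple of
$\sqrt n$, this function is almost constant. It is therefore described by
$O(n^{(q-1)/2})$ rounded values, and a code with too many messages has two
decoders with the same description. No encoding distribution has to be
approximated. The one analytic estimate that we need comes from the variance
of a binomial random variable. A second variance computation replaces $q$ by
$r$, which answers the question raised in~\cite[Remark~1]{SD}.

Several ingredients come from earlier work. From~\cite{SD} we keep the
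passage to compositions, the cubic cells, and the idea of bounding the effect
of a unit shift through the most frequent input symbol. Rounding function
values on a net is the classical entropy bound of Kolmogorov and
Tikhomirov~\cite{KT}. Decoding sets are counted in the converse for
identification with feedback~\cite{ADf}, and metric coverings of output
distributions give identification converses in~\cite{CDBW,singh}. The
multinomial likelihood ratio that we use is standard, and similar computations
appear in the shuffle model of differential privacy~\cite{girgis,shvets}.
Smoothing by an independent summand that is nearly shift invariant is a
familiar tool in discrete approximation~\cite{BX,RR}. Our achievability proof
combines Makur's linear estimator~\cite{makur} with the usual passage from
transmission codes to identification codes~\cite{AD,ADf,VW} and Gilbert's
greedy selection~\cite{gilbert}. We prove everything that we use, apart from
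textbook facts such as Chebyshev's inequality.

Section~\ref{sec:setup} fixes the model, Section~\ref{sec:background} recalls
the theorem of~\cite{SD}, and Section~\ref{sec:results} states our results.
Achievability is proved in Section~\ref{sec:ach}, and the strong converse in
Sections~\ref{sec:conv} and~\ref{sec:shift}. These three sections are the
whole proof of the theorem of~\cite{SD}. Section~\ref{sec:rank} adds the
rank-deficient case, Section~\ref{sec:det} treats deterministic encoders, and
Section~\ref{sec:conclusion} concludes.

\section{Notations and Problem setup}\label{sec:setup}

\subsection{General notations and definitions}

We fix $q\ge2$, write $[i:j]=\{i,\ldots,j\}$, and take logarithms to base $2$.
The unit vectors of $\mathbb{R}^q$ are $\ve_1,\ldots,\ve_q$. The
\emph{composition} of $\vx\in[1:q]^n$ is the row vector $\sum_i\ve_{x_i}$, and
$\comps$ is the set of all such vectors. For $\vv,\vv'\in\mathbb{R}^q$, put
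\[
 \dc(\vv,\vv'):=\frac12\sum_{a=1}^q|v_a-v'_a|.
\]
Two compositions $\vv,\vv'$ of the same length are joined by $\dc(\vv,\vv')$
steps of the form $\ve_{b'}-\ve_b$.

The total variation distance is $\tv(P,P'):=\frac12\sum_w|P(w)-P'(w)|$. For
random vectors, $\tv$ refers to their distributions. It is jointly convex, and
it does not increase when the same independent vector is added to both
arguments. The expectations of a $[0,1]$-valued function under $P$ and $P'$
differ by at most $\tv(P,P')$.

\subsection{Noisy permutation channel}

Let $U=(u_{a,b})$ be a $q\times q$ stochastic matrix of rank $r$, with rows
$\vu_1,\ldots,\vu_q$. The channel $\chan$ applies a uniformly random
permutation to the coordinates of its input $\vx\in[1:q]^n$. It then replaces
each symbol $a$, independently, by a sample from $\vu_a$.

If the input has composition $\vt$, then the output composition is a sum of
independent random unit vectors. For each $a$, exactly $t_a$ of these take the
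value $\ve_b$ with probability $u_{a,b}$. We denote the distribution of this
sum by $W_\vt$, for compositions of any length. Its mean is $\vt U$, and the
sum of independent samples from $W_\vs$ and $W_{\vs'}$ has distribution
$W_{\vs+\vs'}$. The output sequence is exchangeable. Hence, given its
composition, it is uniform over the sequences with that composition, whatever
the input.

\subsection{Identification codes}

\begin{definition}
An $(n,L,\lambda_1,\lambda_2)$ identification (ID) code for $\chan$ consists of
pairs $(Q_j,P_j)$, $j\in[1:L]$. To send message $j$, the encoder draws the
input from the distribution $Q_j$ on $[1:q]^n$. Decoder $k$ accepts the output
$\vy$ with probability $P_k(1|\vy)$. When $j$ is sent, decoder $j$ must reject
with probability at most $\lambda_1$, and each decoder $k\ne j$ must accept
with probability at most $\lambda_2$.
\end{definition}

The encoder is \emph{deterministic} if every $Q_j$ is a point mass, and the
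decoders are deterministic if every $P_k(1|\vy)$ is $0$ or $1$. Non-integer
message sizes are rounded down unless shown otherwise. The rate of a code is
$\log\log L/\log n$. The identification capacity is the supremum of the
limiting rates of code sequences with $n\to\infty$ and
$\lambda_1+\lambda_2\to0$.

\section{Background and known results}\label{sec:background}

The theorem that we reprove is the following.

\begin{theorem}[{Sarkar and Dey~\cite[Theorem~2]{SD}}]\label{thm:SD}
~
\begin{enumerate}[label=(\roman*)]
\item For any positive $\epsilon_n\to0$, there are ID codes for $\chan$ with
$2^{\epsilon_n(n/\log n)^{(r-1)/2}}$ messages and
$\lambda_{1,n},\lambda_{2,n}\to0$.
\item Let $U$ be strictly positive and let $n_i,c_i\to\infty$. Then ID codes
for $\Sigma_{n_i,U}$ with stochastic decoders and
\[
 2^{c_i n_i^{(q-1)/2}(\log n_i)^{1+(q-1)(q-2)/2}}
\]
messages satisfy $\liminf_i(\lambda_{1,i}+\lambda_{2,i})\ge1$.
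\end{enumerate}
\end{theorem}

Some assumption on $U$ is needed in part (ii). When $U$ is the identity
matrix, $2^{\epsilon_nn^{q-1}}$ messages can be identified for any
$\epsilon_n\to0$~\cite{SD0}.

\section{Main results}\label{sec:results}

\subsection{Identification over $\chan$ using stochastic encoding}

\begin{theorem}[Stochastic encoding]\label{thm:main}
~
\begin{enumerate}[label=(\roman*)]
\item Achievability: For any $U$ and any positive $\epsilon_n\to0$, there are
$\bigl(n,2^{\epsilon_nn^{(r-1)/2}},\lambda_{1,n},\lambda_{2,n}\bigr)$ ID codes
with deterministic decoders such that $\lambda_{1,n},\lambda_{2,n}\to0$.
\item Strong converse: Let $U$ be strictly positive and let
$n_i,c_i\to\infty$. Every sequence of
$\bigl(n_i,2^{c_in_i^{(q-1)/2}},\lambda_{1,i},\lambda_{2,i}\bigr)$ ID codes,
with stochastic decoders allowed, satisfies
$\liminf_i(\lambda_{1,i}+\lambda_{2,i})\ge1$.
\end{enumerate}
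\end{theorem}

Theorem~\ref{thm:SD} follows by absorbing its powers of $\log n$ into
$\epsilon_n$ and $c_i$.

{\it Proof outline of Theorem~\ref{thm:main}:}
For part (i), compositions on a grid of spacing proportional to $\sqrt n$ form
a transmission code. An ID message is a function, and the encoder transmits a
random point of its graph. For part (ii), we cut $\comps$ into
$O(n^{(q-1)/2})$ cells on which $W_\vt$ barely changes. Every decoder is then
described, to a fixed accuracy, by a bounded number of bits per cell. Two
decoders with the same description cannot both work.

Changing only the cells gives a converse that matches part (i) for every rank.

\begin{theorem}[Arbitrary rank]\label{thm:rank}
Theorem~\ref{thm:main}(ii) remains true with $n_i^{(r-1)/2}$ in place of
$n_i^{(q-1)/2}$.
\end{theorem}

Together with Theorem~\ref{thm:main}(i) for $\epsilon_n=1/\log n$, this
determines the capacity. The case $r=q$ is~\cite[Corollary~1]{SD}.

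\begin{corollary}
If $U$ is strictly positive and has rank $r\ge2$, then the identification
capacity is $(r-1)/2$.
\end{corollary}

\subsection{Identification over $\chan$ using deterministic encoding}

The same lemmas yield the following sharper form of~\cite[Theorem~3]{SD}.

\begin{theorem}[Deterministic encoding]\label{thm:det}
~
\begin{enumerate}[label=(\roman*)]
\item Achievability: For any $U$ and any positive $\epsilon_n\to0$, there are
ID codes with deterministic encoders and decoders,
$\lceil\epsilon_nn^{(r-1)/2}\rceil$ messages, and vanishing error
probabilities.
\item Converse: Let $U$ be strictly positive and let $0<\eta<1$. There is a
constant $C=C(U,\eta)$ such that every ID code with a deterministic encoder
and more than $Cn^{(r-1)/2}$ messages has $\lambda_1+\lambda_2\ge1-\eta$.
\end{enumerate}
\end{theorem}

Part (ii) is a weak converse for fixed $\eta$, and gives a strong converse on
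letting $\eta\to0$.

\section{Proof of Theorem~\ref{thm:main}, Part (i)}\label{sec:ach}

If $r=1$, only one message is required for large $n$, and there is nothing to
prove. Let $r\ge2$. We start with a transmission code.

\begin{lemma}\label{lem:trans}
For each integer $h\ge1$ there is $\gamma=\gamma(U,h)>0$ such that, for every
$n$, the channel $\chan$ has a transmission code with
$N\ge\gamma n^{(r-1)/2}$ codewords and maximal error probability at most $1/h$.
\end{lemma}

\begin{IEEEproof}
Relabel the input symbols so that $\vu_1,\ldots,\vu_r$ are linearly
independent, and use only the inputs $1,\ldots,r$. Choose
$\vg_1,\ldots,\vg_{r-1}\in\mathbb{R}^q$ such that, for $a\le r$, the inner
product $\langle\vu_a,\vg_b\rangle$ is $1$ if $a=b$ and $0$ otherwise. Let
$\beta$ be the largest absolute value of their entries. If $\vW\sim W_\vt$ is
the output composition, then $\langle\vW,\vg_b\rangle$ is a sum of $n$
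independent terms in $[-\beta,\beta]$. It has mean $t_b$ and variance at most
$\beta^2n$.

Let $\Delta=\lceil2\beta\sqrt{rhn}\,\rceil$. Take one codeword for each choice
of $t_1,\ldots,t_{r-1}$ among the multiples of $\Delta$ in $[0,n/r]$, filling
the remaining positions with the symbol $r$. This gives at least
$(n/(r\Delta))^{r-1}\ge\gamma n^{(r-1)/2}$ codewords. The decoder rounds each
$\langle\vW,\vg_b\rangle$ to the nearest multiple of $\Delta$. By Chebyshev's
inequality, it fails with probability at most
$(r-1)\beta^2n/(\Delta/2)^2\le1/h$.
\end{IEEEproof}

Fix $h$, and put $D=4^h$ and $m=\lfloor N/D\rfloor$. For large $n$ we have
$m\ge1$ and $m\ge\epsilon_nn^{(r-1)/2}$. Label $mD$ of the codewords by the
pairs in $[1:m]\times[1:D]$.

Of the $D^m$ functions from $[1:m]$ to $[1:D]$, at most
\[
 2^mD^{m-m/h}=2^{-m}D^m
\]
agree with a given function at $m/h$ or more points. (Choose the set of
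agreement, and then the remaining values.) Greedy selection therefore gives
$2^m$ functions $f_j$, any two of which agree at fewer than $m/h$ points.

To send message $j$, pick $l\in[1:m]$ uniformly and transmit the codeword
labelled $(l,f_j(l))$. Decoder $k$ runs the transmission decoder and accepts if
the result is a pair on the graph of $f_k$. Decoder $j$ rejects only if the
transmission fails. A decoder $k\ne j$ accepts only if the transmission fails
or $f_k(l)=f_j(l)$. Hence $\lambda_1\le1/h$ and $\lambda_2\le2/h$.

Discarding messages does not increase the errors. So the infimum of
$\lambda_1+\lambda_2$ over codes with deterministic decoders and
$2^{\epsilon_nn^{(r-1)/2}}$ messages is at most $3/h$ for all large $n$. As $h$
is arbitrary, this infimum tends to $0$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main}, Part (ii)}\label{sec:conv}

The proof uses two lemmas. For $0<\eta\le1$, call a partition of $\comps$
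\emph{$\eta$-fine} if $\tv(W_\vt,W_{\vt'})\le\eta$ whenever $\vt$ and $\vt'$
lie in the same cell.

\begin{lemma}[Counting decoders]\label{lem:count}
Suppose that $\comps$ has an $\eta$-fine partition with $K$ cells. Then every
$(n,L,\lambda_1,\lambda_2)$ ID code with $L>(1+1/\eta)^K$ has
$\lambda_1+\lambda_2\ge1-3\eta$.
\end{lemma}

\begin{IEEEproof}
Let $\phi_j(\vw)$ be the average of $P_j(1|\vy)$ over the sequences $\vy$ of
composition $\vw$. On an input of composition $\vt$, decoder $j$ accepts with
probability
\begin{equation}\label{eq:F}
 F_j(\vt):=\sum_\vw W_\vt(\vw)\phi_j(\vw).
\end{equation}
Since $0\le\phi_j\le1$, the function $F_j$ varies by at most $\eta$ on each
cell.

Pick one point $\vt$ in each cell, and assign to message $j$ the list of the
$K$ integers $\lfloor F_j(\vt)/\eta\rfloor$. There are at most $(1+1/\eta)^K$
possible lists, so two messages $j\ne k$ have the same list. Then
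$|F_j-F_k|\le\eta$ at the chosen points, and so $|F_j-F_k|\le3\eta$ on all of
$\comps$. If $\vT$ is the composition of an input drawn from $Q_j$, then
\[
 1-\lambda_1-\lambda_2\le\E F_j(\vT)-\E F_k(\vT)\le3\eta .
\]
This proves the lemma.
\end{IEEEproof}

The second lemma, proved in Section~\ref{sec:shift}, supplies fine partitions.
For strictly positive $U$, let
\[
 \mu:=\min_{a,b}u_{a,b},\qquad \kappa:=\sqrt{2q/\mu}\ge2 .
\]

\begin{lemma}[Nearby compositions]\label{lem:shift}
Let $U$ be strictly positive, and let $\vt,\vt'\in\comps$ satisfy
$d:=\dc(\vt,\vt')\le n/2$. Let $\vs$ be the componentwise minimum of $\vt$ and
$\vt'$, and let $\vA\sim W_{\vt-\vs}$ and $\vB\sim W_{\vt'-\vs}$ be
independent. Then
\begin{equation}\label{eq:shift}
 \tv(W_\vt,W_{\vt'})\le\frac{\kappa}{\sqrt n}\,\E\,\dc(\vA,\vB)
 \le\frac{\kappa d}{\sqrt n}.
\end{equation}
\end{lemma}

We now prove the strong converse. Fix $0<\eta\le1$ and put
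$\ell=\eta\sqrt n/(q\kappa)$. Partition $\comps$ according to the values
$\lfloor t_a/\ell\rfloor$, $a\in[1:q-1]$. The number of cells is
\[
 K\le(1+n/\ell)^{q-1}\le(2q\kappa/\eta)^{q-1}\,n^{(q-1)/2}.
\]
Two compositions have the same coordinate sum, so within a cell
\[
 \dc(\vt,\vt')\le\sum_{a<q}|t_a-t'_a|\le q\ell
 =\frac{\eta\sqrt n}{\kappa}\le\frac n2 .
\]
By Lemma~\ref{lem:shift}, the partition is $\eta$-fine. By
Lemma~\ref{lem:count}, we have $\lambda_1+\lambda_2\ge1-3\eta$ as soon as
\[
 \log L>(2q\kappa/\eta)^{q-1}\log(1+1/\eta)\cdot n^{(q-1)/2}.
\]
Since $c_i\to\infty$, the codes in the theorem meet this condition for all
large $i$. Thus $\liminf_i(\lambda_{1,i}+\lambda_{2,i})\ge1-3\eta$, and we let
$\eta\to0$. \hfill$\blacksquare$

\section{A multinomial identity and proof of Lemma~\ref{lem:shift}}
\label{sec:shift}

The compositions $\vt-\vs$ and $\vt'-\vs$ have length $d$. So do $\vA$ and
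$\vB$, and this gives the second inequality in~\eqref{eq:shift}.

For the first, take $\vS\sim W_\vs$ independent of $(\vA,\vB)$. Then
$\vS+\vA\sim W_\vt$ and $\vS+\vB\sim W_{\vt'}$. As $\vs$ has length
$n-d\ge n/2$, some symbol $a$ has $m:=s_a\ge n/(2q)$. Let $\vZ_m$ denote a
multinomial vector with $m$ trials and probabilities $\vu_a$. The vector $\vS$
is the sum of $\vZ_m$ and an independent vector.

For every symbol $b$ and every $\vw\in\cN_{q,m+1}$, the formula for multinomial
probabilities gives
\begin{equation}\label{eq:identity}
 \Pr[\vZ_m+\ve_b=\vw]=\Pr[\vZ_{m+1}=\vw]\cdot\frac{w_b}{(m+1)u_{a,b}} .
\end{equation}
The $b$-th coordinate $X$ of $\vZ_{m+1}$ is binomial with mean
$\nu=(m+1)u_{a,b}\ge\mu n/(2q)$ and variance at most $\nu$.
By~\eqref{eq:identity} and the Cauchy--Schwarz inequality,
\[
 2\,\tv(\vZ_m+\ve_b,\vZ_{m+1})=\E\left|\frac X\nu-1\right|
 \le\frac1{\sqrt\nu}\le\frac\kappa{\sqrt n}.
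\]
Applying this to two symbols $b,b'$ and using the triangle inequality, we get
\[
 \tv(\vS+\ve_b,\vS+\ve_{b'})\le\tv(\vZ_m+\ve_b,\vZ_m+\ve_{b'})
 \le\frac\kappa{\sqrt n}.
\]
In other words, a step $\ve_{b'}-\ve_b$ moves any translate of $\vS$ by at most
$\kappa/\sqrt n$ in total variation. Hence
\[
 \tv(\vS+\vv,\vS+\vv')\le\frac{\kappa}{\sqrt n}\,\dc(\vv,\vv')
 \qquad\text{for all }\vv,\vv'\in\cN_{q,d}.
\]
Averaging over the values $(\vv,\vv')$ of $(\vA,\vB)$, by convexity of $\tv$,
proves the lemma. \hfill$\blacksquare$

\medskip
This completes the proof of Theorem~\ref{thm:main}, and with it that of
Theorem~\ref{thm:SD}.

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

The bound $\dc(\vA,\vB)\le d$ ignores the fact that $\vA$ and $\vB$ concentrate
around their means. Taking this into account lets us use fewer cells.

\begin{lemma}\label{lem:cells}
Let $U$ be strictly positive and let $0<\eta\le1$. There is a constant
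$C=C(U,\eta)$ such that, for every $n$, the set $\comps$ has an $\eta$-fine
partition with at most $Cn^{(r-1)/2}$ cells.
\end{lemma}

\begin{IEEEproof}
In the setting of Lemma~\ref{lem:shift}, the coordinate $A_b-B_b$ is a signed
sum of $2d$ independent indicators. Its mean is $(\vt U-\vt'U)_b$, and its
variance is at most $d/2$. Therefore
$\E|A_b-B_b|\le|(\vt U-\vt'U)_b|+\sqrt d$. Summing over $b$
in~\eqref{eq:shift}, we find that, whenever $\dc(\vt,\vt')\le n/2$,
\begin{equation}\label{eq:rank}
 \tv(W_\vt,W_{\vt'})\le\frac\kappa{\sqrt n}
 \left(\dc(\vt U,\vt'U)+q\sqrt{\dc(\vt,\vt')}\right).
\end{equation}

For $0<\rho\le1$, a cubic grid cuts a fixed bounded subset of a
$p$-dimensional affine space into $O(\rho^{-p})$ pieces of $\dc$-diameter at
most $\rho$. We use this twice.
\begin{itemize}
\item The points $\vt/n$ lie in the probability simplex. Cut it into pieces of
diameter at most $\rho_1=(\eta/(2q\kappa))^2$. The number of pieces does not
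depend on $n$.
\item The points $\vt U/n$ lie in the convex hull of the rows of $U$. This set
has dimension $r-1$, because the rows span a space of dimension $r$ and lie in
a hyperplane that misses the origin. Cut it into $O(n^{(r-1)/2})$ pieces of
diameter at most $\rho_2=\eta/(2\kappa\sqrt n)$.
\end{itemize}
Put $\vt$ and $\vt'$ in the same cell if they fall in the same piece both
times. There are $O(n^{(r-1)/2})$ cells. Within a cell,
$\dc(\vt,\vt')\le n\rho_1\le n/2$, and the right side of~\eqref{eq:rank} is at
most $(\kappa/\sqrt n)(n\rho_2+q\sqrt{n\rho_1})=\eta$.
\end{IEEEproof}

By Lemmas~\ref{lem:count} and~\ref{lem:cells}, we have
$\lambda_1+\lambda_2\ge1-3\eta$ whenever
$\log L>C\log(1+1/\eta)\,n^{(r-1)/2}$. For each fixed $\eta$, the codes in the
theorem satisfy this for all large $i$. Letting $\eta\to0$ proves
Theorem~\ref{thm:rank}. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:det}}\label{sec:det}

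{\it Proof of part (i):} The case $r=1$ is again trivial. For $r\ge2$, use the
code of Lemma~\ref{lem:trans}, and let decoder $k$ accept when the transmission
decoder outputs $k$. Both error probabilities are at most $1/h$. For each fixed
$h$, the code has enough codewords once $\epsilon_n\le\gamma(U,h)$. As $h$ is
arbitrary, the claim follows.

{\it Proof of part (ii):} Take $C$ and the partition from
Lemma~\ref{lem:cells}. There are more messages than cells, so the codewords of
two messages $j\ne k$ have compositions $\vt$ and $\vt'$ in the same cell. With
$F_j$ as in~\eqref{eq:F}, we get
$1-\lambda_1-\lambda_2\le F_j(\vt)-F_j(\vt')\le\eta$. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conclusion}

The strong converse for identification over a strictly positive noisy
permutation channel follows from the pigeonhole principle, applied to the
decoders, and the identity~\eqref{eq:identity}. The argument also gives the
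exact order of growth. Fix a strictly positive $U$ of rank $r\ge2$ and a bound
in $(0,1)$ on $\lambda_1+\lambda_2$. The largest number of messages is then
$2^{\Theta(n^{(r-1)/2})}$ with stochastic encoding, and $\Theta(n^{(r-1)/2})$
with deterministic encoding. We have not determined the best constants, and our
converses do not cover matrices with zero entries.

\end{document}
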